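\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\E}{\mathbb{E}}
\newcommand{\stmt}[2]{\medskip\noindent\textbf{#1.} \emph{#2}\medskip}

\begin{document}
\title{Proof of an Inverse Glass Transition and of Its Cubic Law in a Spin Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The infinite range spin one glass with lattice field $D$ and degeneracy ratio
$r$ is analyzed rigorously, with no ansatz for its order parameter. A first
order line between paramagnet and glass is proved to exist at low temperature
and to obey $D_c(T)=D_0+T\ln r+\Theta(T^3)$, with a positive cubic term.
Inverse freezing therefore occurs for every $r\geq1$, and also for a range of
$r<1$, where the interacting states are the less degenerate ones. In that range
heating can produce the sequence glass, paramagnet, glass, paramagnet. The
backward turn of the line seen numerically at $r=1$ and very low temperature is
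excluded. The main step is a proof that the entropy of the glass is of order
$T^2$ at every positive density.
\end{abstract}

\maketitle

Cooling usually makes matter rigid, and heating makes it flow. Thermodynamics
does not insist on this order. It demands only that the phase which is stable
at the higher temperature have the larger entropy.

In a few materials that phase is the rigid one. Helium under pressure can
crystallize on heating, and a solution of methyl cellulose turns reversibly
into a gel; see \cite{SS2} for a survey. When the rigid phase is disordered,
one speaks of \emph{inverse freezing}.

Schupper and Shnerb \cite{SS1} proposed a spin model for this effect, in which
the interacting states of a spin are $r$ times as degenerate as the
noninteracting one. They found inverse freezing at $r=6$ in the replica
symmetric approximation. Crisanti and Leuzzi \cite{CL} then found it at $r=1$,
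by integrating the full replica symmetry breaking equations numerically. To our
knowledge it has not been proved for any $r$. Here it is proved for all $r$
above a constant $r_0<1$, and the low temperature shape of the transition line
is determined.

A heuristic argument, not used in the proof, shows why no degeneracy should be
needed. In the cold paramagnet almost all spins are zero. Exciting one costs an
energy close to $D$, so the entropy is exponentially small in $1/T$. A mean
field glass, on the other hand, is expected to have no gap. In the picture of
Thouless, Anderson and Palmer \cite{TAP} the density of single spin excitations
is linear in their energy, and a fraction of order $T^2$ of the spins is
thermally active. The glass should then have more entropy than the paramagnet,
and heating should favor it.

We now define the model. There are $N$ spins $S_i=0,\pm1$, with Hamiltonian
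\begin{equation}\label{ham}
H=-\sum_{i<j}J_{ij}S_iS_j+D\sum_iS_i^2 ,
\end{equation}
where the $J_{ij}$ are independent centered Gaussians of variance $1/N$. At
temperature $T=1/\beta$ a configuration has weight
$r^{\sum_iS_i^2}e^{-\beta H}$. The case $r=1$ is the model of Ghatak and
Sherrington \cite{GS}. As noted in \cite{SS2,CL}, any $r>0$ is reduced to it by
replacing $D$ with
\[
\Delta=D-T\ln r .
\]
Brackets denote thermal averages, and a bar the disorder average. Let
$\rho_N=N^{-1}\sum_iS_i^2$ be the density and $R=N^{-1}\sum_iS_iS_i'$ the
overlap of two replicas. The system is a \emph{paramagnet} if
$\overline{\langle R^2\rangle}\to0$ as $N\to\infty$, and a \emph{glass} if
$\liminf\overline{\langle R^2\rangle}>0$. The magnetization vanishes in both
cases, by gauge symmetry. Bounds on the density are meant in probability as
$N\to\infty$.

\stmt{Theorem 1}{Let $T_1=0.03$. There are a continuous function $\Delta_c$ on
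$[0,T_1]$, with $\Delta_c(0)=D_0>1/2$, and positive constants $c$, $C$ and
$T_0<T_1$, with the following properties.\\
(a) Let $r>0$, $0<T<T_1$ and $D_c(T)=\Delta_c(T)+T\ln r$. For $D>D_c(T)$ the
system is a paramagnet of density at most $6e^{-0.49/T}$. For $D<D_c(T)$ it is
a glass of density at least $1/25$. For $T>1$ it is a paramagnet at every $D$.\\
(b) For $0\leq T<T'\leq T_0$,
\begin{equation}\label{cubic}
c\,(T'^3-T^3)\leq\Delta_c(T')-\Delta_c(T)\leq C\,(T'^3-T^3).
\end{equation}
(c) For $0\leq T<T'\leq T_1$, $\Delta_c(T')>\Delta_c(T)-10^{-6}$.}

The low temperature phase diagram can be read from (\ref{cubic}). Put
$r_0=e^{-cT_0^2}<1$. If $r>r_0$ then $D_c(T_0)>D_0$. For every $D$ between
these two values the system is a paramagnet near $T=0$, a glass at $T_0$, and a
paramagnet again for $T>1$. This is inverse freezing.

For $r\geq1$ there is exactly one transition below $T_0$. As $D\downarrow D_0$
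its temperature is asymptotic to $(D-D_0)/\ln r$ if $r>1$, and is of order
$(D-D_0)^{1/3}$ if $r=1$. For $r_0<r<1$ the line first falls below $D_0$, by an
amount of order $|\ln r|^{3/2}$, and then rises above $D_0$. If $D$ lies in
this dip, heating takes the system through glass, paramagnet, glass and
paramagnet, in that order.

These results agree with the Clausius-Clapeyron equation, which equates
$dD_c/dT$ to the entropy jump divided by the density jump. At $r=1$, Theorem 2
below shows that the entropy of the glass exceeds that of the coexisting
paramagnet by an amount of order $T^2$. The system thus \emph{absorbs} a latent
heat of order $T^3$ when it freezes.

The closest earlier work is that of Crisanti and Leuzzi \cite{CL} and of
Panchenko \cite{Pan}. The numerical solution of \cite{CL} is reentrant for
$r=1$ and $r=2$, and not for $r=1/2$. At $r=1$ it also shows a second, backward
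turn of the line for $T<0.03$. By (b) the true line leaves $T=0$ in the forward
direction, and by (c) any backward excursion in that range is smaller than
$10^{-6}$. Panchenko proved the Parisi formula for the model, which is our
starting point. He identified part of the paramagnetic phase, and left open the
identification of the glass and of the rest of the paramagnet. Later rigorous
work treats high temperature \cite{AX,SW}, replica symmetric and one step
expressions for the free energy \cite{ABC}, and annealed complexity \cite{MW}.

More is known for spins $\pm1$, that is, for the Sherrington-Kirkpatrick model.
There the low temperature exponents of Theorem 2 were predicted in
\cite{TAP,SD,Pankov}. The number of levels of symmetry breaking diverges as
$T\to0$ \cite{ACZ}, the Parisi measure is supported on an interval \cite{Lop},
and the endpoint of the interval is controlled quantitatively \cite{Chen26}. No
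novelty is claimed for that case. We know of no such description for three spin
values, and the argument below does not need one.

\medskip
The derivation starts at fixed density. Define
\[
F(T,\rho)=\lim_{N\to\infty,\ n/N\to\rho}\frac TN\,
\overline{\ln\sum_{S:\,\rho_N=n/N}e^{\beta\sum_{i<j}J_{ij}S_iS_j}} ,
\]
with a maximum in place of $T\ln\sum$ at $T=0$. The matrix $(J_{ij})$ has
bounded mean norm. Changing $\epsilon N$ spins therefore changes the exchange
energy per spin by $O(\sqrt\epsilon)$, and it can be done in only
$e^{O(N\epsilon\ln(1/\epsilon))}$ ways. Hence a sharp constraint on the density
and a narrow window give the same limit, which exists by \cite{Pan}. For the
same reason the convergence is uniform in $\rho$, and $F$ is continuous.

The entropy of all configurations of density $\rho$ is
\[
\sigma(\rho)=\rho\ln(2/\rho)-(1-\rho)\ln(1-\rho)\leq\rho\ln(2e/\rho).
\]
The function $F$ is convex in $T$, and for $T<T'$
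\begin{equation}\label{easy}
0\leq F(T',\rho)-F(T,\rho)\leq(T'-T)\sigma(\rho),\qquad
F(T,\rho)\leq T\sigma(\rho)+\frac{\beta\rho^2}4,\qquad
F(0,\rho)\leq\rho\sqrt{\sigma(\rho)} .
\end{equation}
The first bound says that the entropy lies between $0$ and $\sigma$. The second
is Jensen's inequality. The third follows from the other two by optimizing over
$T$. By Gaussian concentration, minus the free energy per spin of the full
model converges to
\begin{equation}\label{G}
G(T,\Delta)=\max_{0\leq\rho\leq1}\,[F(T,\rho)-\Delta\rho],
\end{equation}
and $\rho_N$ concentrates on the set of maximizers.

Panchenko's formula (Theorem 1 of \cite{Pan}) is most convenient in the
variable $t=\rho-q$, where $q$ is the overlap. Let $0<\rho<1$. Given a real $a$
and a probability measure $\nu$ on $[0,\rho]$, put
$\gamma_t=\beta\nu([t,\rho])$ and solve
\begin{equation}\label{pde}
\partial_t\phi_t=\tfrac12\left(\phi_t''+\gamma_t\phi_t'^2\right),\qquad
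\phi_0(y)=T\ln\sum_{S=0,\pm1}e^{\beta(Sy-aS^2)},
\end{equation}
where primes on functions of $y$ are $y$-derivatives. Then
\begin{equation}\label{parisi}
F(T,\rho)=\inf_{a,\nu}\mathcal P,\qquad
\mathcal P=\phi_\rho(0)+a\rho-\frac12\int_0^\rho(\rho-t)\gamma_t\,dt .
\end{equation}
We use the standard properties of (\ref{pde}); see \cite{AC,JT}, and
\cite{Chen23} for general bounded spins. The solution is defined by the
Cole-Hopf transformation when $\nu$ has finite support, and extends
continuously to all $\nu$. It is even and convex in $y$, its $y$-derivatives
are bounded and jointly continuous, and $|\phi_t'|\leq1$.

In particular $\phi_t$ increases with $t$, so $\phi_\rho(0)\geq\max(0,-a)$.
Thus $\mathcal P\to\infty$ as $|a|\to\infty$, and the infimum is attained. Fix
a minimizer. Let $\Gamma$ be the support of $\nu$ and $t_*=\min\Gamma$, so that
$\rho-t_*$ is the Edwards-Anderson parameter.

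\stmt{Theorem 2}{For each $0<\delta<1$ there are $c,C,T_0>0$ such that, for
$\delta\leq\rho<1$ and $0<T\leq T_0$, the entropy $s=\partial_TF(T,\rho)$
exists and
\[
cT^2\leq s\leq CT^2,\qquad cT^2\leq t_*\leq CT^2,\qquad \gamma_t\leq C/\sqrt t .
\]
Moreover $\Gamma$ has at least $c\ln(1/T)$ points, so that no fixed number of
steps of replica symmetry breaking suffices as $T\to0$.}

The proof uses the diffusion of the local field \cite{SD}. We first collect its
basic identities, for any $T>0$. Formulas (\ref{girs}) and
(\ref{chi})--(\ref{opt}) are three-state versions of known ones \cite{AC,JT}.

Let $X_t$ start from $X_\rho=0$ and run \emph{downward} in $t$, with unit
diffusion coefficient and drift $\gamma_t\phi_t'(X_t)$. At $t=0$ draw a spin
$S$ with probability proportional to $e^{\beta(SX_0-aS^2)}$. Write $\E$ for the
average over $(X,S)$, whose law is symmetric under a change of sign. By
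(\ref{pde}) and It\^o's formula, $M_t=\phi_t'(X_t)$ is the martingale
$\E[S|X_t]$. Hence $V_t=\E(S-M_t)^2$ is nondecreasing, with continuous
derivative $\dot V_t=\E\,\phi_t''(X_t)^2$.

Along a Brownian path, (\ref{pde}) turns the Girsanov exponent of this drift
into $\int\gamma\,d[\phi(X)]$. Integrating by parts, we find that given $X_t=y$
the path from $t$ down to $u$ has density $\Omega$ with respect to Brownian
motion, where
\begin{equation}\label{girs}
\ln\Omega=\gamma_t[\phi_u(X_u)-\phi_t(y)]
+\beta\int_{[u,t)}[\phi_u(X_u)-\phi_v(X_v)]\,\nu(dv).
\end{equation}
Take $u=0$, multiply by the probability of $S$, and translate the whole path.
For any function $f$ this gives
\begin{equation}\label{score}
\partial_y\E[f(S)|X_t=y]=\E\Big[f(S)\Big(\gamma_t(S-M_t)
+\beta\int_{[0,t)}(S-M_v)\,\nu(dv)\Big)\Big|X_t=y\Big].
\end{equation}
With $f(S)=S$ we obtain
\begin{equation}\label{chi}
0\leq\phi_t''(y)\leq\beta\,{\rm Var}(S|X_t=y),\qquad
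\E\,\phi_t''(X_t)=\gamma_tV_t+\beta\int_{[0,t)}V_v\,\nu(dv).
\end{equation}

The difference of two solutions of (\ref{pde}) obeys a linear equation. Its
Feynman-Kac representation yields the first variation
\begin{equation}\label{var}
d\phi_\rho(0)=\E\,(d\phi_0)(X_0)+\frac12\int_0^\rho(d\gamma)_t\,\E M_t^2\,dt .
\end{equation}
Varying $a$ gives $\E S^2=\rho$. Thus $\E M_t^2=\rho-V_t$, and $V_\rho=\rho$
because $M_\rho=0$. Put
\[
W(t)=\int_0^t(V_v-v)\,dv .
\]
Moving $\nu$ toward another probability measure $\tilde\nu$ changes
$\mathcal P$ at the rate $-\frac\beta2\int W\,d(\tilde\nu-\nu)$. So every point
of $\Gamma$ maximizes $W$. Since $V_0>0$, we have $t_*>0$. The first and second
order conditions at a maximum are
\begin{equation}\label{opt}
V_t=t,\qquad\dot V_t\leq1\qquad(t\in\Gamma).
\end{equation}
They also hold if $t$ is the endpoint $\rho$, because $\dot W(\rho)=0$.

Three consequences will be needed:
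\begin{gather}
V_t\leq2t\quad\text{for }t\geq t_*,\label{Vup}\\
\int_0^\rho\gamma_t\,dt\leq1,\label{mass}\\
F(T,\rho)=T\sigma(\rho)+\beta\rho^2/4\quad\text{if }\beta^2\rho<1.\label{ann}
\end{gather}
The first is trivial if $2t>\rho$. Otherwise $W(2t)\leq W(t_*)$ gives
$tV_t\leq\int_{t_*}^{2t}V_v\,dv\leq2t^2$. For the second, take $t=\max\Gamma$
in (\ref{chi}). By (\ref{opt}),
$\int\gamma_v\,dv=\beta\int v\,\nu(dv)=\E\,\phi_t''(X_t)\leq\dot V_t^{1/2}\leq1$.
For the third, (\ref{chi}) gives $\dot V_t\leq\beta^2\rho<1$, so $V_t>t$ for
all $t<\rho$. Then $\Gamma=\{\rho\}$ and
$\phi_\rho(0)=T\ln(1+2e^{-\beta a+\beta^2\rho/2})$. Minimizing over $a$ gives
(\ref{ann}), which extends to $\rho=0,1$ by continuity.

\medskip
We next measure how fast the diffusion decides the value of the spin. Until
Theorem 2 is proved, assume $T\leq1$ and $\rho\geq\delta$. The letters $c$ and
$C$ denote positive constants that depend only on $\delta$. Define
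\[
p_t(y)={\rm Prob}(S=1|X_t=y),\qquad U_t=\E\,p_t(1-p_t),\qquad
A_t=\E\sqrt{p_t(1-p_t)},
\]
with $p_t$ evaluated at $X_t$. Up to normalization, $A_t$ is the Bhattacharyya
coefficient of hypothesis testing. A spin that equals $\pm1$ with probabilities
$p_\pm$ has variance $p_+(1-p_+)+p_-(1-p_-)+2p_+p_-$, and the last term is at
most the sum of the other two. By symmetry,
\begin{equation}\label{UVA}
2U_t\leq V_t\leq4U_t\leq2A_t .
\end{equation}
Take for $f$ in (\ref{score}) the indicator of $S=1$. Since $M_v\leq1$ and
$M_t\leq p_t$, we get $p_t'\geq\gamma_tp_t(1-p_t)$. In particular $p_t$ is
nondecreasing in $y$. Now $p_t(X_t)$ is a martingale with diffusion coefficient
$p_t'$, and $g(p)=\sqrt{p(1-p)}$ has second derivative $-1/(4g^3)$. The drift
of $g(p_t(X_t))$ is therefore at most $-\gamma_t^2g/8$, and
\begin{equation}\label{decay}
A_u\leq A_t\exp\Big(-\frac18\int_u^t\gamma_v^2\,dv\Big)\qquad(u\leq t).
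\end{equation}

Undecided spins have fields near the threshold $b>0$ defined by $p_0(b)=1/2$.
The function
\[
\ln\frac{p_0(y)}{1-p_0(y)}=\beta(y-a)-\ln\big(1+e^{-\beta(y+a)}\big)
\]
has slope between $\beta$ and $2\beta$. Hence $p_0\leq e^{\theta(y-b)}$ and
$1-p_0\leq e^{-\theta(y-b)}$ for all $y$ and all $0\leq\theta\leq\beta$.
Between $t$ and $0$ the drift moves $X$ by at most
$L_t=\int_0^t\gamma_v\,dv\leq1$. For the same $\theta$, therefore,
\begin{equation}\label{tail}
p_t(y)\leq e^{\theta(y-b)+\theta L_t+\theta^2t/2},\qquad
1-p_t(y)\leq e^{-\theta(y-b)+\theta L_t+\theta^2t/2}.
\end{equation}
Since $p_\rho(0)=\rho/2$, the choice $\theta=1$ shows that
$b\leq b_\delta=\frac32+\ln(2/\delta)$.

Let $P_t$ be the probability density of $X_t$. By (\ref{girs}), $P_t(y)$ is the
centered Gaussian density of variance $\rho-t$ times an average of $\Omega$ over
Brownian bridges from $0$ to $y$. Write the bridge as a linear function plus a
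bridge from $0$ to $0$. Then $|\partial_y\ln\Omega|\leq2\gamma_t$, because
$|\phi'|\leq1$. Moving from $y$ to $x$ increases the logarithm of the Gaussian
factor by at most $|y||x-y|/(\rho-t)$. With
$t_\delta=\delta^2/[4(b_\delta+4)^2]<\delta/2$, it follows that
\begin{equation}\label{harn}
P_t(x)\leq P_t(y)\,e^{(2\gamma_t+t_\delta^{-1/2})|x-y|}
\qquad\text{for }0\leq t\leq t_\delta,\ \ |y-b|\leq4,\ \text{ and all }x .
\end{equation}

\stmt{Lemma 1}{Suppose that $K\geq1$ and $\gamma_v\leq K/\sqrt v$ for all $v$.
Let $144K^2T^2\leq t\leq t_\delta$ and $k_t=1+2\gamma_t\sqrt t$. Then
\[
A_t\leq2e^{16k_tK}\sqrt t\,P_t(b),\qquad V_t\geq c\,e^{-6k_tK}\sqrt t\,P_t(b),
\]
where $c$ does not depend on $K$.}

\emph{Proof.} Write $k=k_t$. We have $1\leq k\leq3K$ and $L_t\leq2K\sqrt t$,
and the rate in (\ref{harn}) is at most $k/\sqrt t$. Apply (\ref{tail}) with
$\theta=4k/\sqrt t\leq\beta$. This gives
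\[
\sqrt{p_t(y)(1-p_t(y))}\,P_t(y)\leq e^{4kK+4k^2}e^{-k|y-b|/\sqrt t}P_t(b),
\]
and integration over $y$ proves the first bound.

For the second, let $\tau=t/(2K^2)$ and choose $y_*$ with
$p_{t-\tau}(y_*)=1/2$. By (\ref{tail}) with $\theta=1/\sqrt t$, such a point
exists and $|y_*-b|\leq L_t+2\sqrt t$. Between $t$ and $t-\tau$ the drift moves
$X$ by at most $\tau K\sqrt{2/t}=\sqrt\tau$. Let $|y-y_*|\leq\sqrt\tau$. Given
$X_t=y$, the point $X_{t-\tau}$ falls on each side of $y_*$ with probability at
least $\kappa$, the probability that a standard Gaussian exceeds $2$. Since
$p_{t-\tau}$ is monotone, both $p_t(y)$ and $1-p_t(y)$ are at least $\kappa/2$.
Also $|y-b|\leq L_t+3\sqrt t\leq\min(4,5K\sqrt t)$, so (\ref{harn}) gives
$P_t(y)\geq e^{-5kK}P_t(b)$. These $y$ fill an interval of length
$\sqrt{2t}/K\geq\sqrt t\,e^{-kK}$. Integrate over it and use $V_t\geq2U_t$.
\hfill$\square$

\medskip
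The central estimate is a bound on $\gamma$. If $\gamma$ were too large, then by
(\ref{decay}) the spin would be decided sooner than the maximality of $W$
allows.

\stmt{Lemma 2}{The quantity $K=\max_t\gamma_t\sqrt t$ is bounded by a constant
that depends only on $\delta$.}

\emph{Proof.} The maximum is attained at some $t_0>0$, since $\gamma$ is upper
semicontinuous. We have $t_0\in\Gamma$: either $t_0=\rho$ is an atom of $\nu$,
or $t_0<\rho$ and $\gamma$ cannot be constant near $t_0$. From
$\gamma\leq\beta$ and (\ref{mass}),
\[
K^2T^2\leq t_0\leq K^{-2}.
\]
Moreover $W(t_0)\geq W(0)=0$ and $V_{t_0}=t_0$. Since $V$ is monotone,
$t_0^2/2\leq\frac34t_0V_{3t_0/4}+\frac14t_0^2$, that is, $V_{3t_0/4}\geq t_0/3$.

Put $\epsilon=1/(44\cdot64)$ and $\Lambda=144\,e^{352/\epsilon^2}$. We may
assume $K^2\geq\Lambda/t_\delta$. Lemma 1 then applies to every $t$ in
$I=[144t_0,\Lambda t_0]$. Together with (\ref{Vup}) it gives
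$A_t\leq Ce^{22k_tK}V_t\leq2C\Lambda t_0e^{22k_tK}$. We combine this with
(\ref{UVA}), (\ref{decay}) and $\int_{3t_0/4}^{t_0}\gamma_v^2\,dv\geq K^2/4$:
\begin{equation}\label{key}
\frac{t_0}3\leq2A_{3t_0/4}\leq C\Lambda t_0
\exp\Big(22K-\frac{K^2}{32}+44K\gamma_t\sqrt t-\frac18\int_{t_0}^t\gamma_v^2\,dv\Big)
\qquad(t\in I).
\end{equation}
If $\gamma_t\sqrt t\leq\epsilon K$ for some $t\in I$, choose that $t$. The last
two terms of the exponent then add up to at most $K^2/64$. If there is no such
$t$, choose $t=\Lambda t_0$. Then
\[
\frac18\int_{t_0}^t\gamma_v^2\,dv\geq\frac{\epsilon^2K^2}8\ln\frac\Lambda{144}=44K^2,
\]
and the last two terms add up to at most zero. In both cases
$1\leq C\Lambda\exp(22K-K^2/64)$, which bounds $K$. \hfill$\square$

\medskip
From now on $K\geq1$ denotes a fixed bound supplied by Lemma 2. Put
$t_T=144K^2T^2$, and take $T$ so small that $t_T\leq t_\delta$. Since
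$\gamma_{t_*}=\beta$, we have $t_*\leq K^2T^2$. Lemma 1, (\ref{UVA}) and
(\ref{Vup}) now give
\begin{equation}\label{comp}
V_t\leq2A_t\leq C\sqrt t\,P_t(b)\leq C'V_t\leq2C't\qquad(t_T\leq t\leq t_\delta).
\end{equation}
It remains to show that the fields near the threshold are not too rare.

\stmt{Lemma 3}{Let $0\leq u\leq t_\delta$, and let $t$ be the smallest point of
$\Gamma\cup\{\rho\}$ with $t\geq\max(u,t_T)$. Then $P_u(b)\geq c\sqrt t$.}

\emph{Proof.} Compare (\ref{pde}) with the heat equation, using $|\phi'|\leq1$,
$L_v\leq2K\sqrt v$ and $\phi_0\leq\phi_u$. This gives
\[
\phi_v(x)\leq\phi_u(b)+|x-b|+(K+1)\sqrt v .
\]
Let $w>u$ and $|y-b|\leq C\sqrt w$. For the Brownian bridge from $y$ at time $w$
to $b$ at time $u$, the mean of $|X_v-b|$ is at most $C'\sqrt v$. Apply
Jensen's inequality to (\ref{girs}) and use $\gamma_w\sqrt w\leq K$. The
transition density of $X$ between these two points is then at least
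\begin{equation}\label{kernel}
c\,\frac{e^{-(y-b)^2/2(w-u)}}{\sqrt{2\pi(w-u)}}\,
\exp\Big(-C\beta\int_{[u,w)}\sqrt v\,\nu(dv)\Big).
\end{equation}

Suppose first that $t\leq t_\delta$. Then $t\in\Gamma$, so $V_t=t$, and
(\ref{comp}) gives $P_t(b)\geq c\sqrt t$. This settles the case $t=u$. If
$t>u$, take $w=t$. The mass of $\nu$ in $[u,t)$ lies below $t_T$, so
$\beta\int_{[u,t)}\sqrt v\,\nu(dv)\leq\beta\sqrt{t_T}=12K$. By (\ref{harn}),
$P_t(y)\geq c\sqrt t$ for $|y-b|\leq\sqrt t$. Multiply by (\ref{kernel}) and
integrate over these $y$.

If $t>t_\delta$, take $w=\rho$ and $y=0$. The mass of $\nu$ in $[u,\rho)$ lies
below $t_T$ or above $t_\delta$, so
$\beta\int_{[u,\rho)}\sqrt v\,\nu(dv)\leq12K+\gamma_{t_\delta}\leq C$. Since
$b\leq b_\delta$ and $\delta/2\leq\rho-u\leq1$, (\ref{kernel}) gives
$P_u(b)\geq c\geq c\sqrt t$. \hfill$\square$

\medskip
We can now prove Theorem 2. Lemma 3 with $u=0$ gives $P_0(b)\geq cT$. For
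$|y-b|\leq T$ we have $P_0(y)\geq cT$ by (\ref{harn}), and
$|\ln[p_0/(1-p_0)]|\leq2$. Thus $U_0\geq cT^2$. On the other side,
(\ref{decay}) and (\ref{comp}) give $A_0\leq A_{t_T}\leq CT^2$. Altogether
\begin{equation}\label{T2}
cT^2\leq U_0\leq A_0\leq CT^2 .
\end{equation}
In particular $t_*=V_{t_*}\geq V_0\geq cT^2$.

For $t_T\leq u\leq t_\delta$, Lemma 3 and (\ref{comp}) give
$c\sqrt t\leq P_u(b)\leq C\sqrt u$. Hence $\Gamma$ meets $[u,C'u]$ whenever
also $C'u<\delta$. There are at least $c\ln(1/T)$ disjoint intervals of this
kind.

To find the entropy, hold the minimizer $(a,\nu)$ fixed and vary $T$. The
differentiable function $\mathcal P$ touches the convex function $F$ from above.
So $F$ is differentiable, with the same derivative. Now
$\partial_T\gamma=-\beta\gamma$, and $\partial_T\phi_0(y)$ is the entropy $h(y)$
of the law of $S$ given $X_0=y$. By (\ref{var}),
\begin{equation}\label{entropy}
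s=\E\,h(X_0)+\frac\beta2\int_0^\rho\gamma_t(V_t-t)\,dt
=\E\,h(X_0)+\frac{\beta^2}2W(t_*).
\end{equation}
Here $0\leq W(t_*)\leq t_*^2/2$, so the last term lies between $0$ and
$K^4T^2/4$. The entropy $h$ is at least that of the indicator of $S=1$, and at
most the sum of those of the indicators of $S=1$ and $S=-1$. The entropy of an
indicator of mean $p$ lies between $p(1-p)$ and $2\sqrt{p(1-p)}$. Hence
$U_0\leq\E\,h(X_0)\leq4A_0$, and (\ref{T2}) completes the proof of Theorem 2.
\hfill$\square$

\medskip
We now release the density and prove Theorem 1. Take $\delta=1/25$, $T\leq T_1$
and $\Delta\geq1/2$. By (\ref{easy}),
\[
F(T,\rho)\leq F(T_1,\rho)\leq\rho\,[\,0.03\ln(2e/\rho)+\rho/0.12\,].
\]
The bracket is convex in $\rho$, and is below $0.49$ at $\rho=10^{-6}$ and at
$\rho=\delta$. So $F-\Delta\rho<0$ between these two densities. For
$\rho\leq10^{-6}$ we have $\sqrt\sigma<0.01$, and (\ref{easy}) gives
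\begin{equation}\label{small}
F(T,\rho)-\Delta\rho\leq\rho\,[\,T\ln(2e/\rho)-0.49\,].
\end{equation}

Let $G_P$ and $G_G$ be the maxima of $F-\Delta\rho$ over $[0,\delta]$ and over
$[\delta,1]$. Since $F(T,0)=0$, (\ref{small}) shows that every maximizer for
$G_P$ is at most $\eta(T)=6e^{-0.49/T}$, and that
\begin{equation}\label{GP}
0\leq G_P\leq2Te^{-0.49/T}<5\cdot10^{-9}.
\end{equation}
As $\Delta$ grows, $G_G$ falls at a rate between $\delta$ and $1$, and $G_P$ at
a rate between $0$ and $\eta$. The continuous function $\Psi=G_G-G_P$ therefore
falls at a rate between $\delta/2$ and $1$.

Define $D_0=\max_{\delta\leq\rho\leq1}F(0,\rho)/\rho$. Aligning each spin in
turn with the field of the preceding ones shows that
$D_0\geq F(0,1)\geq\frac23\sqrt{2/\pi}>0.53$. It follows that
$\Psi(T,1/2)>0$ and $\Psi(0,D_0)=0$. So $\Psi(T,\cdot)$ has a unique zero
$\Delta_c(T)>1/2$, which is continuous in $T$ and equals $D_0$ at $T=0$. For
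$\Delta>\Delta_c$ every maximizer in (\ref{G}) is at most $\eta$. For
$1/2\leq\Delta<\Delta_c$ every maximizer is at least $\delta$. The latter stays
true for $\Delta<1/2$, since the maximizers can only increase when $\Delta$
decreases.

To identify the two phases, integrate by parts in the $J_{ij}$:
\begin{equation}\label{ibp}
e_N\equiv\frac1N\overline{\Big\langle\sum_{i<j}J_{ij}S_iS_j\Big\rangle}
=\frac\beta2\,\overline{\langle\rho_N^2-R^2\rangle}+O(1/N).
\end{equation}
Let $\Delta>\Delta_c(T)$. Since $\beta^2\eta<1$, (\ref{ann}) holds on
$[0,\eta]$ and in a neighborhood. It is strictly concave in $\rho$ there,
because $\sigma''=-1/[\rho(1-\rho)]$. The maximizer $\rho_P$ is thus unique,
and the envelope theorem gives $\partial_TG=\sigma(\rho_P)-\beta^2\rho_P^2/4$ at
fixed $\Delta$. By convexity in $T$ the finite $N$ derivatives converge to this
value. Hence
\[
e_N\to G-T\partial_TG+\Delta\rho_P=\beta\rho_P^2/2 ,
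\]
and (\ref{ibp}) gives $\overline{\langle R^2\rangle}\to0$. For $T>1$ the same
argument applies at every $\Delta$, since (\ref{ann}) then holds on all of
$[0,1]$.

Let $\Delta<\Delta_c(T)$. The maximal exchange energies at the $N+1$ possible
densities are concentrated, so
$e_N\leq\overline{\langle F(0,\rho_N)\rangle}+o(1)$. For $\rho\geq\delta$,
(\ref{easy}) gives $F(0,\rho)\leq12\rho^2$. By (\ref{ibp}),
$\liminf\overline{\langle R^2\rangle}\geq(1-24T)\delta^2>0$. This proves (a).

For (b), integrate the entropy bounds of Theorem 2. If $T<T'\leq T_0$, then
$F(T',\rho)-F(T,\rho)$ lies between $c(T'^3-T^3)$ and $C(T'^3-T^3)$ for all
$\rho\geq\delta$. The cases $\rho=1$ and $T=0$ follow by continuity. The
increment of $G_G$ obeys the same bounds. Using the maximizer at $T'$ in
(\ref{easy}), we also have
\[
0\leq G_P(T',\Delta)-G_P(T,\Delta)\leq(T'-T)\,\sigma(\eta(T'))
\leq\frac{\sigma(\eta(T'))}{T'^2}\,(T'^3-T^3).
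\]
The last ratio tends to zero with $T'$. After reducing $T_0$, the value
$\Psi(T',\Delta_c(T))$ therefore lies between $\frac c2(T'^3-T^3)$ and
$C(T'^3-T^3)$. The bounds on the rate at which $\Psi$ falls give (\ref{cubic}).

Finally, $G_G$ is nondecreasing in $T$. By (\ref{GP}),
$\Psi(T',\Delta_c(T))>-5\cdot10^{-9}$ for all $T<T'\leq T_1$. Dividing by
$\delta/2$ gives (c). \hfill$\square$

\medskip
In summary, the spin one glass freezes on heating without any help from
degeneracy, and does so even against a small handicap. The cause is the entropy
of order $T^2$ carried by its soft spins, which outweighs the exponentially
small entropy of the paramagnet and fixes the cubic shape of the transition
line. The constants $c$, $C$ and $T_0$ obtained here are far from optimal. The
proof does not determine the smallest $r$ that allows inverse freezing, nor
whether $[\Delta_c(T)-D_0]/T^3$ has a limit, and it does not reach the
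tricritical point.

\end{document}
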